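\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{conja}[thma]{Conjecture}
\newtheorem{cora}[thma]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{set}[thm]{Setup}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathbb O}
\newcommand{\msO}{\mathscr O}
\newcommand{\msA}{\mathscr A}
\newcommand{\msE}{\mathscr E}
\newcommand{\msL}{\mathscr L}
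\newcommand{\msS}{\mathscr S}
\newcommand{\msV}{\mathscr V}
\newcommand{\mcD}{\mathcal D}
\DeclareMathOperator{\AS}{AS}
\DeclareMathOperator{\AR}{AR}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}

\title[A Short Proof of the 2-Selmer Bound]{A Short Proof of the Average 2-Selmer Bound for Elliptic Curves over Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Achenjang showed that, over the function field of any smooth projective curve $B$ over a finite field, the $2$-Selmer groups of elliptic curves have average size at most $1+2\zeta_B(2)\zeta_B(10)$. We give a short proof of this theorem which is the same in every characteristic. Its main tools are Riemann--Roch for curves and the mass formula for $\PGL_2$. It uses no geometry of surfaces, and elliptic curves with rational $2$-torsion need no separate treatment.
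\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{\bf Introduction}

Since the work of de Jong \cite{dJ} and of Bhargava and Shankar \cite{BS}, the usual way to bound the average rank of elliptic curves has been to bound the average size of a Selmer group. The expected answer is the following (see e.g.\ \cite{PR}).

\begin{conja}\label{conj}
Over any global field, the $n$-Selmer groups of elliptic curves ordered by height have average size equal to the sum of the divisors of $n$.
\end{conja}

For $n=2$, Achenjang \cite{Ach} proved an upper bound which holds over every global function field, including those of characteristic $2$, and which approaches the predicted value $3$ as the constant field grows. This paper gives a simpler proof of his theorem.

\begin{set}\label{set}
Throughout, $B$ is a smooth, projective, geometrically connected curve of genus $g$ over $k=\F_q$, with function field $K$ and zeta function $\zeta_B(s)=\prod_v(1-q^{-s\deg v})^{-1}$. There is no restriction on $q$.
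\end{set}

Write $\AS_B$ and $\AR_B$ for the upper averages of $\#\Sel_2(E)$ and $\rank E(K)$, as defined in Section \ref{sect:conv}.

\begin{thma}[= Theorem \ref{thm:main}; first proved in \cite{Ach}]\label{thma}
In Setup \ref{set},
\[\AS_B\le1+2\zeta_B(2)\zeta_B(10).\]
\end{thma}

The consequences drawn in \cite{Ach} follow at once, because $2\rank E(K)\le\#\Sel_2(E)$ and because both zeta values tend to $1$ under constant field extension.

\begin{cora}
We have $\AR_B\le\frac12+\zeta_B(2)\zeta_B(10)$ and $\limsup_{n\to\infty}\AS_{B_{\F_{q^n}}}\le3$.
\end{cora}

\subsubsection*{\bf Prior Work}

De Jong \cite{dJ} bounded the average size of $3$-Selmer groups over $\F_q(t)$, and Bhargava and Shankar \cite{BS} proved Conjecture \ref{conj} for $n=2$ over $\Q$. For function fields of characteristic at least $5$ and large enough $q$, Ho, Le Hung and Ng\^o \cite{HLN} bounded $\AS_B$ by counting binary quartic forms twisted by $\PGL_2$-bundles. Recently, Bhargava, Shankar and Wang \cite{BSW} used the geometry of numbers to obtain the exact average $3$, for a closely related height, over every global field of characteristic other than $2$ and $3$. In those two characteristics, the only earlier proof of Theorem \ref{thma} that we know of is the one in \cite{Ach}.

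We keep the outline of that proof, which descends from \cite{dJ,HLN}. Selmer elements are represented by equations $y^2+h(x,z)y=f(x,z)$, these are counted for each $\PGL_2$-bundle, and the counts are summed by the mass formula. The use of dominated convergence in the last step is taken from \cite{Ach}. Our local integral equations come from the projection argument of Cremona, Fisher and Stoll \cite[Section 3.2]{CFS}, which we reproduce; see \cite{Liu,Fis} for earlier proofs that such equations exist. Adelic treatments of related counts appear in \cite{Poo,Tho}.

\subsubsection*{\bf New Ideas in the Proof}

Three changes account for most of the simplification.
\begin{enumerate}
\item \emph{Isomorphism classes are counted without weights.}

In \cite{Ach}, Selmer elements are weighted by their automorphisms. This undercounts those of curves with $E[2](K)\ne0$, and the loss is then bounded by one argument in characteristic $2$ and another in odd characteristic. We bound the plain number of isomorphism classes by a plain number of orbits of integral equations. Only automorphisms of the \emph{integral} equation then matter. For a fixed bundle, these act on $\PP^1$ through a fixed finite group, so it is easy to see that almost every equation has only the obvious two (Proposition \ref{prop:orbits}).

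\item \emph{Very unstable bundles are excluded by Riemann--Roch on $B$.}

The leading coefficients of $h$ and $f$ define a rank $2$ sheaf of algebras on $B$. For a nonzero Selmer element it is reduced, so it has at most two independent sections. This bounds its degree, and with it the instability of the bundle (Lemma \ref{lem:cusp}).

\item \emph{Non-split extensions are avoided by allowing a few poles.}

The obstruction to assembling local equations into a global one lies in an $H^1$. By (2), this group vanishes for all relevant bundles once we allow poles along one fixed divisor. Doing so costs a constant factor, which enters only the bound needed for dominated convergence (Corollary \ref{cor:uniform}).
\end{enumerate}

\subsubsection*{\bf Paper Organization}

Section \ref{sect:conv} fixes notation, and Section \ref{sect:EC} counts elliptic curves. Section \ref{sect:pairs} attaches equations to Selmer elements, and Section \ref{sect:count} counts them one bundle at a time. Section \ref{sect:main} sums over bundles and proves Theorem \ref{thma}.

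\subsubsection*{\bf Brief Comparison with \cite{Ach}}

Item (1) makes Sections 5.4 and 6.1 of \cite{Ach} unnecessary. Item (2) replaces the rational singularities and intersection theory of its Section 4.3. Item (3), together with the projection argument, replaces the theory of hyper-Weierstrass curves and weighted projective bundles in its Sections 4.1, 4.2, 5.1 and 5.2 and its appendices. We use no result of \cite{Ach}. Beyond textbook facts about curves and global fields, our only input is the classical mass formula \eqref{eqn:mass}, on which \cite{Ach} also relies. We do not reprove the auxiliary results of \cite{Ach} on lower order terms and on the number of curves with $2$-torsion, as we do not need them.

\section{\bf Conventions}\label{sect:conv}

\subsubsection*{\bf Places and Divisors}
For a place $v$ of $K$, let $K_v$ be the completion, $\msO_v$ its valuation ring and $\pi_v$ a uniformizer. Let $\A$ be the adele ring and $\OO=\prod_v\msO_v$. Divisors on $B$ are written $D=\sum D_v[v]$. There are $\#\Pic^0(B)$ divisor classes of each degree $d$, and we fix a set $\mcD_d$ of representatives for them.

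\subsubsection*{\bf Vector Bundles}
We regard a vector bundle $\msV$ on $B$ as a finite-dimensional $K$-vector space $V$ together with $\msO_v$-lattices $\msV_v\subset V\otimes K_v$, almost all spanned by one basis of $V$. Then $\msV(D)_v=\pi_v^{-D_v}\msV_v$, and
\[H^0(\msV)=V\cap\prod_v\msV_v,\qquad H^1(\msV)=(V\otimes\A)\Big/\Big(V+\prod_v\msV_v\Big).\]
Riemann--Roch says that $h^0(\msV)-h^1(\msV)=\deg\msV+(1-g)\rank\msV$. If $\msV$ is an iterated extension of line bundles of degree $>2g-2$, then $H^1(\msV)=0$.

\subsubsection*{\bf Weierstrass Equations}
A \emph{differential} on a genus $1$ curve always means a nonzero regular $1$-form. Every elliptic curve with a differential, $(E,\omega)$, is given by an equation
\[y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6,\qquad\omega=\frac{dx}{2y+a_1x+a_3},\]
with discriminant $\Delta(a)\ne0$. The isomorphisms which respect differentials are the substitutions $(x,y)\mapsto(x+r,y+sx+t)$, and we write $U$ for the group they form. Replacing each $a_i$ by $u^ia_i$ replaces $\omega$ by $\omega/u$. See \cite[III.1 and III.3.1]{Sil}.

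\subsubsection*{\bf Heights}
Given $(E,\omega)$ over $K$, put $\ord_v\omega=v(\omega/\omega_v)$, where $\omega_v$ is the differential of a minimal Weierstrass equation at $v$. Thus
\begin{equation}\label{eqn:ord}
(E,\pi_v^{-n}\omega)\text{ has a Weierstrass equation over }\msO_v\iff n\ge\ord_v\omega.
\end{equation}
The divisor $\dv\omega=\sum_v(\ord_v\omega)[v]$ represents the Hodge bundle of $E$, and the \emph{height} of $E$ is $\Ht(E)=\deg\dv\omega$. This is the height used in \cite{Ach}. It is one twelfth of the degree of the minimal discriminant, so it is nonnegative.

\subsubsection*{\bf Selmer Groups and Averages}
The group $\Sel_2(E)$ is the kernel of $H^1(K,E[2])\to\prod_vH^1(K_v,E)$, in fppf cohomology. With sums running over isomorphism classes of elliptic curves over $K$, set
\[\AS_B(d)=\sum_{\Ht(E)\le d}\frac{\#\Sel_2(E)}{\#\Aut(E)}\Bigg/\sum_{\Ht(E)\le d}\frac1{\#\Aut(E)},\qquad\AS_B=\limsup_{d\to\infty}\AS_B(d).\]
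Define $\AR_B$ in the same way, with $\rank E(K)$ in place of $\#\Sel_2(E)$.

\section{\bf An Asymptotic for the Number of Elliptic Curves}\label{sect:EC}

We first estimate the denominator of $\AS_B(d)$. As in \cite{Bru,dJ,Ach}, we count all Weierstrass equations and then remove the non-minimal ones. The following lemma is used both here and in Section \ref{sect:count}.

\begin{lemma}\label{lem:rare}
Fix vector bundles $\msV_1,\dots,\msV_m$, positive integers $n_1,\dots,n_m$, and a nonzero polynomial $\Phi$ on the product of the generic fibers. The proportion of elements of $\prod_jH^0(\msV_j(n_jD))$ at which $\Phi$ vanishes tends to $0$ as $\deg D\to\infty$.
\end{lemma}
\begin{proof}
Choose bases of the generic fibers, and a divisor $Z$ with $\msO(-Z)^{\rank\msV_j}\subset\msV_j$ for all $j$. Our set is a disjoint union of cosets of $\prod_jH^0(\msO(n_jD-Z))^{\rank\msV_j}$. For $\deg D\ge0$, each coset is a product of subsets of $K$ of size at least $R=q^{\deg D-\deg Z+1-g}$. A nonzero polynomial vanishes on at most a fraction $\deg\Phi/R$ of such a product, by induction on the number of variables (the Schwartz--Zippel bound).
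\end{proof}

\begin{lemma}\label{lem:weier}
As $d=\deg D\to\infty$,
\[\sum_E\frac{\#\{\omega:\dv\omega\le D\}}{\#\Aut(E)}\sim q^{10d+2(1-g)}.\]
\end{lemma}
\begin{proof}
The left side counts isomorphism classes of $(E,\omega)$ with $\dv\omega\le D$, each with weight $1/\#\Aut(E,\omega)$. Assume that $d\ge2g$, so that $H^1(\msO(iD))=0$ for all $i\ge1$.

Let $W_v$ be the set of Weierstrass equations with all $a_i\in\msO(iD)_v$. It is preserved by the subgroup $U_v\subset U(K_v)$ defined by $s\in\msO(D)_v$, $r\in\msO(2D)_v$, $t\in\msO(3D)_v$. Conversely, a substitution which carries some $a\in W_v$ to some $a'\in W_v$ lies in $U_v$. To see this, rescale so that $D_v=0$. The formulas of \cite[Table III.3.1]{Sil} for $rb_6'-b_8'$, $a_2'$ and $a_6'$ then give monic equations over $\msO_v$ for $r$, $s$ and $t$ in turn.

By \eqref{eqn:ord}, we have $\dv\omega\le D$ if and only if an equation of $(E,\omega)$ can be moved into $\prod_vW_v$ by $U(\A)$. The vanishing of $H^1$, applied first to $r,s$ and then to $t$, gives $U(\A)=(\prod_vU_v)\cdot U(K)$, so the move can be made by $U(K)$. Hence the classes we are counting are the orbits of $U(K)\cap\prod_vU_v$ on
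\[\Big\{a\in\prod_{i=1,2,3,4,6}H^0(\msO(iD)):\Delta(a)\ne0\Big\},\]
and their automorphism groups are the stabilizers. The group has order $q^{6d+3(1-g)}$. By Lemma \ref{lem:rare}, the set has size asymptotic to $q^{16d+5(1-g)}$.
\end{proof}

\begin{prop}\label{prop:EC}
Put $m(d)=\sum_{\Ht(E)=d}1/\#\Aut(E)$. Then $m(d)$ is finite, and as $d\to\infty$,
\[m(d)\sim\frac{\kappa\,q^{10d}}{\zeta_B(10)},\qquad\text{where }\kappa=\frac{\#\Pic^0(B)\,q^{2(1-g)}}{q-1}.\]
\end{prop}
\begin{proof}
For fixed $E$, every effective divisor $Z$ of degree $d-\Ht(E)$ equals $D-\dv\omega$ for exactly one $D\in\mcD_d$ and exactly $q-1$ differentials $\omega$. Summing Lemma \ref{lem:weier} over $\mcD_d$ therefore gives
\[n(d):=\sum_{Z\ge0}m(d-\deg Z)\sim\kappa\,q^{10d}.\]
In particular, each $m(d)$ is finite and $q^{-10d}n(d)$ is bounded. With $\mu$ the M\"obius function on effective divisors, inversion and dominated convergence give
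\[\frac{m(d)}{q^{10d}}=\sum_{Z\ge0}\frac{\mu(Z)}{q^{10\deg Z}}\cdot\frac{n(d-\deg Z)}{q^{10(d-\deg Z)}}\longrightarrow\frac\kappa{\zeta_B(10)}.\qedhere\]
\end{proof}

\section{\bf Selmer Pairs and Their Equations}\label{sect:pairs}

\subsection{From 2-Selmer Elements to Pairs}

\begin{defn}
A \emph{pair} $(C,\msL)$ over a field $L$ is a smooth, projective, geometrically connected curve $C/L$ of genus $1$ with a line bundle $\msL$ of degree $2$. An isomorphism of pairs is an isomorphism of curves which matches the classes of the line bundles.

A \emph{Selmer pair} is a pair over $K$ such that $C(K_v)\ne\emptyset$ for all $v$, and $\msL\not\cong\msO_C(2P)$ for all $P\in C(K)$. We write $N(d)$ for the number of isomorphism classes of Selmer pairs whose Jacobian has height $d$.
\end{defn}

\begin{prop}\label{prop:sel}
For every $d$,
\[\sum_{\Ht(E)=d}\frac{\#\Sel_2(E)-1}{\#\Aut(E)}\le\frac{N(d)}2.\]
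\end{prop}
\begin{proof}
Represent a nonzero $\alpha\in\Sel_2(E)$ by an $E[2]$-torsor $Y$, and let $C\supset Y$ be the induced $E$-torsor. Then $\Pic^0_{C/K}=E$, and $C$ has points everywhere locally. The doubling map $C=\Pic^1_{C/K}\to\Pic^2_{C/K}$ is the quotient by $E[2]$, so $Y$ is its fiber over a $K$-point. The obstruction to representing this point by a line bundle lies in $\Br(K)$, and it vanishes over any field over which $C$ has a point \cite[8.1/4]{BLR}. Since $\Br(K)\to\prod_v\Br(K_v)$ is injective, the point is the class of a line bundle $\msL$. If $\msL\cong\msO_C(2P)$ with $P\in C(K)$, then $P\in Y(K)$, contradicting $\alpha\ne0$. So $(C,\msL)$ is a Selmer pair.

This pair determines $(E,\alpha)$ up to isomorphism, because $E$ is its Jacobian and $Y$ is the fiber of the doubling map over $[\msL]$. Hence the sets $\Sel_2(E)\smallsetminus\{0\}$ with $\Ht(E)=d$ contain at most $N(d)$ orbits of the groups $\Aut(E)$ in total. As $-1$ acts trivially on $\Sel_2(E)$, each orbit has at most $\#\Aut(E)/2$ elements.
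\end{proof}

\subsection{Equations over a Field}

We recall the classical description of pairs by generalized binary quartics (compare \cite[Section 2]{CFS}). For $i=1,2$, let $S_i(R)$ be the module of binary forms of degree $2i$ in $x,z$ over a ring $R$.

Let $(C,\msL)$ be a pair over $L$, so that $h^0(\msL^n)=2n$ for $n\ge1$. A system of \emph{coordinates} is a basis $x,z$ of $H^0(\msL)$ together with a section $y\in H^0(\msL^2)$ outside the span of $x^2,xz,z^2$. The map $(x:z)\colon C\to\PP^1$ has degree $2$. We have $y/z^2\notin L(x/z)$, since otherwise $y/z^2$ would be a polynomial of degree at most $2$ in $x/z$. So the eight sections $x^jz^{4-j}$ and $x^jz^{2-j}y$ form a basis of $H^0(\msL^4)$, and there is a unique $F=(h,f)\in S_1(L)\times S_2(L)$ with
\[y^2+h(x,z)y=f(x,z).\]
The curve $C_F\subset\PP(1,2,1)$ defined by this relation is integral, has arithmetic genus $1$, and is birational to $C$. Hence $(C,\msL)\cong(C_F,\msO(1))$. By adjunction,
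\[\omega=\frac{z\,dx-x\,dz}{2y+h(x,z)}\]
is a differential on $C$. We call $F$ an \emph{equation} of $(C,\msL)$, or more precisely of $(C,\msL,\omega)$.

Let $\PGL_2$ act on $S_i$ by $(\gamma\phi)(x,z)=\phi((x,z)\gamma)/(\det\gamma)^i$. For $r\in S_1(L)$, $\gamma\in\PGL_2(L)$ and $u\in L^\times$, put
\[\tau_rF=(h+2r,\ f-rh-r^2),\qquad\gamma F=(\gamma h,\gamma f),\qquad u\cdot F=(uh,u^2f).\]
We have $\tau_r\tau_{r'}=\tau_{r+r'}$, $\gamma\tau_r=\tau_{\gamma r}\gamma$ and $u\tau_r=\tau_{ur}u$. So these formulas define an action of
\[G(L)=S_1(L)\rtimes(\PGL_2(L)\times L^\times).\]

\begin{lemma}\label{lem:eqns}
Let $(C,\msL)$ be a pair over $L$.
\begin{enumerate}
\item The equations of $(C,\msL)$ form a single $G(L)$-orbit.
\item For every differential $\omega$, the triple $(C,\msL,\omega)$ has an equation. Any two of its equations $F,F'$ satisfy $\tau_rF=\gamma F'$ for some $r$ and $\gamma$.
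\item The stabilizer in $G(L)$ of an equation has at most $96$ elements. At most two of them have trivial image in $\PGL_2(L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Any two systems of coordinates are related by a composite of the three changes
\[y=y'+r(x,z);\qquad(x,z)=(x',z')\gamma,\ \ y=(\det\gamma)y'\quad(\gamma\in\GL_2(L));\qquad y=y'/u.\]
These replace $F$ by $\tau_rF$, $\gamma F$ and $u\cdot F$, respectively. The first two preserve the differential, and the third divides it by $u$. This proves (1) and (2).

An element of the stabilizer induces an automorphism of the pair. It is determined by this automorphism, because $x^2,xz,z^2,y$ are linearly independent on $C$. Over $\bar L$, write $\msL\cong\msO_C(2O)$. An automorphism of the pair sends $O$ to one of at most $4$ points $P$ with $2P\sim2O$, and at most $24$ automorphisms fix $O$ \cite[III.10.1]{Sil}. This gives the bound $96$. Finally, elements with $\gamma=1$ induce automorphisms of the degree $2$ cover $C\to\PP^1$, and there are at most two of those.
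\end{proof}

\subsection{Integral Equations}

If $C$ has Jacobian $E$, then a point of $C$ over an extension field identifies $C$ with $E$ over that field. Differentials are translation invariant, so the resulting identification of differentials on $C$ with those on $E$ is independent of the point and is defined over the ground field. We use it without further comment.

\begin{lemma}[{compare \cite[Section 3.2]{CFS}}]\label{lem:local}
Let $(C,\msL)$ be a pair over $K_v$ with $C(K_v)\ne\emptyset$ and Jacobian $E$. If $(E,\omega)$ has a Weierstrass equation over $\msO_v$, then $(C,\msL,\omega)$ has an equation over $\msO_v$.
\end{lemma}
\begin{proof}
Identify $C$ with $E$, and write $\msL\cong\msO_E(3O-P)$ with $P\in E(K_v)$. The Weierstrass equation presents $E$ as a plane cubic $\Phi(x,w,z)=0$ with coefficients in $\msO_v$, and
\[\omega=\frac{z\,dx-x\,dz}{\partial\Phi/\partial w}.\]
This residue formula is preserved by linear changes of variables of determinant $1$. Since $\SL_3(\msO_v)$ acts transitively on $\PP^2(K_v)$, we may assume that $P=(0:1:0)$. Then
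\[\Phi=\ell(x,z)w^2+h(x,z)w+c(x,z)\]
for forms $\ell,h,c$ over $\msO_v$ of degrees $1,2,3$, and $x,z$ is a basis of $H^0(\msL)$. The line $\ell=0$ is the tangent at $P$, so $y=\ell w$ is a section of $\msO_E(6O-2P)\cong\msL^2$. It is not a quadratic form in $x,z$, because $E$ lies on no conic. In the coordinates $x,z,y$ we have $y^2+hy=-\ell c$ and $2y+h=\partial\Phi/\partial w$. So $(h,-\ell c)$ is the required equation.
\end{proof}

We record the local changes of variables by an element $\xi=(\xi_v)\in\PGL_2(\A)$.

\begin{notn}
Let $\msS_i^\xi$ be the vector bundle with generic fiber $S_i(K)$ and lattices $\xi_vS_i(\msO_v)$. Let
\[M=\PGL_2(K)\backslash\PGL_2(\A)/\PGL_2(\OO),\qquad\Gamma_\xi=\PGL_2(K)\cap\xi\PGL_2(\OO)\xi^{-1}.\]
Thus $M$ is the set of isomorphism classes of $\PGL_2$-bundles on $B$, and the finite group $\Gamma_\xi$ is the automorphism group of the bundle $\xi$.
\end{notn}

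\begin{defn}
Let $D$ be a divisor. An equation $F$ over $K$ is \emph{$(\xi,D)$-bounded} if for every $v$ there is an $r_v\in S_1(K_v)$ with
\begin{equation}\label{eqn:bounded}
\tau_{r_v}F\in X_v:=\msS_1^\xi(D)_v\times\msS_2^\xi(2D)_v.
\end{equation}
Since $F\in X_v$ for almost all $v$, we can and always do take $r_v=0$ for almost all $v$. Let $N(\xi,D)$ be the number of isomorphism classes of Selmer pairs which have a $(\xi,D)$-bounded equation.
\end{defn}

Clearly $N(\xi,D)\le N(\xi,D')$ when $D\le D'$. If $F$ is $(\xi,D)$-bounded and $\gamma\in\PGL_2(K)$, then $\gamma F$ is $(\gamma\xi,D)$-bounded. So $N(\xi,D)$ depends on $\xi$ only through its class in $M$.

\begin{prop}\label{prop:param}
For every $d$, we have $N(d)\le\sum_{\xi\in M}\sum_{D\in\mcD_d}N(\xi,D)$.
\end{prop}
\begin{proof}
Let $(C,\msL)$ be a Selmer pair whose Jacobian has height $d$. Scale a differential $\omega$ so that $D=\dv\omega$ lies in $\mcD_d$, and let $F$ be an equation of $(C,\msL,\omega)$. By \eqref{eqn:ord} and Lemma \ref{lem:local}, the triple $(C,\msL,\pi_v^{-D_v}\omega)$ has an equation $F_v$ over $\msO_v$. Now $F$ and $\pi_v^{-D_v}\cdot F_v$ are both equations of $(C,\msL,\omega)$ over $K_v$. By Lemma \ref{lem:eqns}(2),
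\[\tau_{r_v}F=\xi_v(\pi_v^{-D_v}\cdot F_v)\]
for some $r_v\in S_1(K_v)$ and $\xi_v\in\PGL_2(K_v)$. For almost all $v$ we may take $F_v=F$, $r_v=0$ and $\xi_v=1$. Then $\xi\in\PGL_2(\A)$, and $F$ is $(\xi,D)$-bounded.
\end{proof}

\section{\bf An Upper Bound on the Number of Selmer Pairs}\label{sect:count}

In this section we estimate $N(\xi,D)$ twice: asymptotically for fixed $\xi$, and up to a constant factor uniformly in $\xi$.

\subsection{Triangular Representatives}

We start with the standard reduction theory for $\PGL_2$.

\begin{lemma}\label{lem:reduce}
Every class in $M$ is represented by matrices $\xi_v$ with
\[(x,z)\xi_v=(x+s_vz,\ t_vz),\]
where $s\in\A$, $t\in\A^\times$, and the divisor $T=\sum_vv(t_v)[v]$ has degree at most $2g$.
\end{lemma}
\begin{proof}
Lift $\xi$ to $\GL_2(\A)$. Let $\msE$ be the bundle with generic fiber $Kx\oplus Kz$ whose lattice at $v$ is spanned by the two entries of $(x,z)\xi_v$. After scaling the lift by an idele, $\deg\msE\in\{2g-1,2g\}$. Then $\msE$ has a nonzero section by Riemann--Roch, and after left translation by $\GL_2(K)$ this section is $z$. So the line subbundle $\msE'$ with generic fiber $Kz$ has degree at least $0$. Right translation by $\GL_2(\OO)$ changes the bases of the lattices, so we can arrange that $(x,z)\xi_v=\lambda_v(x+s_vz,t_vz)$ for an idele $\lambda$. Then $\deg T=\deg(\msE/\msE')-\deg\msE'\le\deg\msE\le2g$.
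\end{proof}

From now on, fix such a representative $\xi$ for each class in $M$, and write $T_\xi$ for its divisor. The lattice $\xi_vS_i(\msO_v)$ has the basis
\begin{equation}\label{eqn:basis}
t_v^{-j}(x+s_vz)^{i+j}z^{i-j},\qquad-i\le j\le i.
\end{equation}
Filtering by the degree in $x$ shows that $\msS_i^\xi$ is an iterated extension of the line bundles $\msO(jT_\xi)$ for $|j|\le i$. Hence $\deg\msS_i^\xi=0$, and $H^1(\msS_i^\xi(iD))=0$ for $i=1,2$ whenever
\begin{equation}\label{eqn:large}
\deg D\ge|\deg T_\xi|+2g.
\end{equation}

\subsection{Counting Orbits}

\begin{notn}\label{notn:nu}
For a divisor $D$ of degree $d$, define $\nu(\xi,D)$ by
\[N(\xi,D)=\nu(\xi,D)\,\frac{q^{10d+5(1-g)}}{(q-1)\,\#\Gamma_\xi}.\]
\end{notn}

\begin{prop}\label{prop:orbits}
If \eqref{eqn:large} holds, then $\nu(\xi,D)\le96$. For each fixed $\xi$,
\[\limsup_{\deg D\to\infty}\nu(\xi,D)\le2.\]
\end{prop}
\begin{proof}
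Assume \eqref{eqn:large}, and put
\[X=H^0(\msS_1^\xi(D))\times H^0(\msS_2^\xi(2D)),\qquad\Lambda=H^0(\msS_1^\xi(D))\rtimes(\Gamma_\xi\times k^\times)\subset G(K).\]
Each $X_v$ is stable under $\tau_r$ for $r\in\msS_1^\xi(D)_v$, so the finite group $\Lambda$ acts on $X$. The bundle $\msS_2^\xi(2D)$ has rank $5$ and degree $10d$, so Riemann--Roch gives
\[\frac{\#X}{\#\Lambda}=\frac{q^{10d+5(1-g)}}{(q-1)\,\#\Gamma_\xi}.\]

Let $F$ be $(\xi,D)$-bounded, with $r_v$ as in \eqref{eqn:bounded}. Since $H^1(\msS_1^\xi(D))=0$, there is an $r\in S_1(K)$ with $r-r_v\in\msS_1^\xi(D)_v$ for all $v$. Then $\tau_rF=\tau_{r-r_v}\tau_{r_v}F$ lies in every $X_v$, and hence in $X$. So every pair counted by $N(\xi,D)$ has an equation in $X$. Let $X^\circ\subset X$ be the $\Lambda$-stable set of equations of Selmer pairs. An orbit in $X^\circ$ determines its pair, so $N(\xi,D)$ is at most the number of orbits, which is $\sum_{F\in X^\circ}\#\Stab_\Lambda(F)/\#\Lambda$. In other words,
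\begin{equation}\label{eqn:stab}
\nu(\xi,D)\le\frac1{\#X}\sum_{F\in X^\circ}\#\Stab_\Lambda(F).
\end{equation}
The first claim now follows from Lemma \ref{lem:eqns}(3).

Suppose that $F=(h,f)\in X^\circ$ has $\#\Stab_\Lambda(F)>2$. By the same lemma, $F$ is fixed by some $\tau_r\gamma u\in\Lambda$ with $\gamma\ne1$. Since $\tau_r$ does not change $h^2+4f$, we get
\begin{equation}\label{eqn:fixed}
u^2\gamma(h^2+4f)=h^2+4f.
\end{equation}
This polynomial condition on $(h,f)$ is nontrivial in every characteristic: it fails at $(\ell^2,0)$ whenever the linear form $\ell$ is not an eigenvector of $\gamma$. Moreover, $(\gamma,u)$ lies in the finite set $\Gamma_\xi\times k^\times$, which does not depend on $D$. By Lemma \ref{lem:rare}, for fixed $\xi$ there are only $o(\#X)$ such $F$ as $\deg D\to\infty$. So \eqref{eqn:stab} gives $\nu(\xi,D)\le2+96\cdot o(1)$.
\end{proof}

\begin{rem}
A rational $2$-torsion point on the Jacobian of $C_F$ does enlarge the stabilizer of $F$ in $G(K)$. We need not know how often this happens, because \eqref{eqn:stab} involves only the stabilizer in $\Lambda$.
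\end{rem}

\subsection{A Uniform Bound}

It remains to treat the bundles for which \eqref{eqn:large} fails. This is where we use the condition $\msL\not\cong\msO_C(2P)$. The next lemma plays the role of the slightly sharper estimate in \cite[Section 4.3]{Ach}.

\begin{lemma}\label{lem:cusp}
If $N(\xi,D)\ne0$, then $\deg(D+T_\xi)\ge-2g$.
\end{lemma}
\begin{proof}
Put $R=D+T_\xi$, and let $F=(h,f)$ be a $(\xi,D)$-bounded equation of a Selmer pair $(C,\msL)$. The divisor $z=0$ on $C$ is the spectrum of
\[A=K[\theta]\big/\big(\theta^2+h(1,0)\theta-f(1,0)\big).\]
If $A$ had a nonzero nilpotent, its residue field would be $K$, and this divisor would be $2P$ with $P\in C(K)$. That is excluded. So $A$ is either $K\times K$ or a quadratic field extension of $K$, possibly inseparable. In both cases, the elements of $A$ which are algebraic over $k$ form a $k$-vector space of dimension at most $2$.

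Write $(h_v,f_v)=\tau_{r_v}F\in X_v$. By \eqref{eqn:basis}, we have $h_v(1,0)\in\msO(R)_v$ and $f_v(1,0)\in\msO(2R)_v$. The element $\theta_v=\theta-r_v(1,0)$ of $A\otimes K_v$ satisfies $\theta_v^2+h_v(1,0)\theta_v=f_v(1,0)$. Therefore the lattice
\[\msA_v=\msO_v\oplus\msO_v\,\pi_v^{R_v}\theta_v\]
is a ring. It equals $\msO_v\oplus\msO_v\theta$ for almost all $v$, so these lattices define a vector bundle $\msA$, which is an extension of $\msO(-R)$ by $\msO$. Now $H^0(\msA)$ is a finite subring of $A$, so its elements are algebraic over $k$. By Riemann--Roch,
\[2\ge h^0(\msA)\ge-\deg R+2(1-g).\qedhere\]
\end{proof}

\begin{cor}\label{cor:uniform}
For $\xi\in M$ and $\deg D\ge0$, the number $\nu(\xi,D)$ is bounded by a constant depending only on $B$.
\end{cor}
\begin{proof}
Fix an effective divisor $Z$ of degree at least $4g$. We may assume that $N(\xi,D)\ne0$. Lemmas \ref{lem:reduce} and \ref{lem:cusp} then give $|\deg T_\xi|\le\deg D+2g$, so $D+Z$ satisfies \eqref{eqn:large}. Since $N(\xi,D)\le N(\xi,D+Z)$, Proposition \ref{prop:orbits} gives $\nu(\xi,D)\le96\,q^{10\deg Z}$.
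\end{proof}

\section{\bf Proof of the Main Result}\label{sect:main}

We sum over $M$ using the mass formula
\begin{equation}\label{eqn:mass}
\sum_{\xi\in M}\frac1{\#\Gamma_\xi}=2q^{3(g-1)}\zeta_B(2).
\end{equation}
This is the classical theorem that $\PGL_2(K)\backslash\PGL_2(\A)$ has Tamagawa volume $2$ \cite[Chapter III]{Weil}. Indeed, the left side is that volume divided by the volume of $\PGL_2(\OO)$, which is $q^{3(1-g)}\prod_v(1-q^{-2\deg v})$.

\begin{thm}[= Theorem \ref{thma}]\label{thm:main}
In Setup \ref{set}, we have $\AS_B\le1+2\zeta_B(2)\zeta_B(10)$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:param} and Notation \ref{notn:nu}, for every $d\ge0$,
\[\frac{N(d)}{q^{10d}}\le\frac{q^{5(1-g)}}{q-1}\sum_{\xi\in M}\frac1{\#\Gamma_\xi}\sum_{D\in\mcD_d}\nu(\xi,D).\]
By Corollary \ref{cor:uniform}, the inner sum is bounded independently of $\xi$ and $d$. In particular, $N(d)$ is finite by \eqref{eqn:mass}. By Proposition \ref{prop:orbits}, for each $\xi$ the inner sum has limit superior at most $2\#\Pic^0(B)$ as $d\to\infty$. Dominated convergence and \eqref{eqn:mass} give
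\[\limsup_{d\to\infty}\frac{N(d)}{2q^{10d}}\le\frac{q^{5(1-g)}}{q-1}\cdot2q^{3(g-1)}\zeta_B(2)\cdot\#\Pic^0(B)=2\zeta_B(2)\,\kappa.\]
Comparing this with Proposition \ref{prop:EC}, we find that
\begin{equation}\label{eqn:ratio}
\limsup_{d\to\infty}\frac{N(d)/2}{m(d)}\le2\zeta_B(2)\zeta_B(10).
\end{equation}
Finally, Proposition \ref{prop:sel} gives
\[\AS_B(d)\le1+\frac{\sum_{e=0}^dN(e)/2}{\sum_{e=0}^dm(e)}.\]
All terms are finite and the denominator tends to infinity, so the theorem follows from \eqref{eqn:ratio}.
\end{proof}

\end{document}
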